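\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{{| #1 \rangle}}
\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Tb}{\mathfrak{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\af}{\mathsf{A}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Cp}{C^{\perp}}
\newcommand{\Dp}{D^{\perp}}
\newcommand{\ep}{e^{\perp}}
\newcommand{\hp}{h^{\perp}}
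\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\hdeg}{hdeg}

\begin{document}

\title[Macmahon modules and Bethe ansatz]
{Macmahon modules and Bethe ansatz\\ for quantum toroidal $\mathfrak{gl}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin, Jimbo, Miwa and Mukhin on
the transfer matrices of quantum toroidal $\gl_1$ acting in a tensor product
of Fock spaces. It states that the transfer matrices $Q(u;p)$ and $\cT(u;p)$
are polynomials related by a two-term $TQ$ relation, that the roots of
$Q(u;p)$ solve the Bethe equations, and that all other transfer matrices are
obtained by substituting $Q(u;p)$ into $q$-characters.

The proof uses the two parameters of the Macmahon module and the symmetry in
$q_1,q_2,q_3$. It needs no second coproduct, no extra gradings on modules and
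no shuffle algebra. It also gives the exact degree of $Q(u;p)$, so that no
Bethe root is infinite.
\end{abstract}

\maketitle

\section{Introduction}

In Baxter's treatment of vertex models \cite{Ba}, the spectrum is read off
from an identity between commuting operators, the $TQ$ relation. For the six
vertex model these operators are polynomials in the spectral parameter, and
the Bethe equations express that one side of the identity is divisible by
$Q$. It is known from \cite{BLZ}, \cite{FH1} that $Q$ is itself a transfer
matrix, whose auxiliary space is a module over a Borel subalgebra.

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM2} carried out this program for the
quantum toroidal $\gl_1$ algebra $\E$, which depends on parameters with
$q_1q_2q_3=1$, $q_2=q^2$. The quantum space is a product of Fock modules
$W=\F(v_1)\otimes\cdots\otimes\F(v_N)$. A module $V$ over the Borel subalgebra
gives a transfer matrix $T_{V,W}(u;p)$, a formal series in the spectral
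parameter $u$ and the twist $p$. Let $M^+(1)$ and $N^+$ be the simple modules
with highest $\ell$-weights $1-1/z$ and $\prod_{s=1}^3(1-q_s^{-1}/z)/(1-1/z)$.
Put
\begin{gather}
a(u)=\prod_{i=1}^N q^{-1}(1-q_2u/v_i),\qquad d(u)=\prod_{i=1}^N(1-u/v_i),
\notag\\
Q(u;p)=T_{M^+(1),W}(u;p),\qquad \cT(u;p)=a(u)\,T_{N^+,W}(u;p).
\label{QT}
\end{gather}
The main theorem of \cite{FJMM2} says that, on each graded component $W_{-k}$,
these two operators are polynomials in $u$ and satisfy
\begin{align}\label{TQ}
\cT(u;p)Q(u;p)=a(u)\prod_{s=1}^3Q(q_s^{-1}u;p)+p\,d(u)\prod_{s=1}^3Q(q_su;p).
\end{align}
The Bethe equations follow. Moreover, every $T_{V,W}(u;p)$ is expressed
through $Q(u;p)$ by means of the $q$-character of $V$. For the Fock module the
expression is a sum over partitions,
\begin{align}\label{TF}
T_{\F(1),W}(u;p)=q^k\,\frac{Q(q_2^{-1}u;p)}{Q(u;p)}
\sum_{\lambda}\prod_{(i,j)\in\lambda}\mathfrak a(q_3^{1-i}q_1^{1-j}u;p),
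\end{align}
where
\begin{align*}
\mathfrak a(u;p)=p\,\frac{d(u)}{a(u)}\prod_{s=1}^3\frac{Q(q_su;p)}{Q(q_s^{-1}u;p)}.
\end{align*}

Most of the work in \cite{FJMM2} goes into the internal structure of $M^+(1)$
and $N^+$. One shows there that the currents act polynomially on certain
modules, forms tensor products with a second coproduct, and describes their
submodules. This leads to extra gradings on both modules, which are then used
to estimate the $R$ matrix as $u\to\infty$. The quantum affine case is treated
in \cite{FJMM3}. Later Negu\c{t} \cite{Ng2} obtained the grading and the
$q$-character of $M^+(1)$ from a shuffle algebra model of simple modules; see
also \cite{HN}. For quantum affine algebras, another approach to
polynomiality is given in \cite{Z2}.

In this note we prove the whole theorem without these tools. They are
replaced by three observations.

First, $M^+(1)$ is a subquotient of $\cM(b,1)\otimes M^+(b)$ for \emph{every}
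$b\ne0$, where $\cM(b,c)$ is the Macmahon module of highest $\ell$-weight
$(1-c/z)/(1-b/z)$. The normalized Cartan eigenvalues of this product scale
with $b$, and those of $M^+(1)$ do not. So the latter vanish, and $M^+(1)$ has
a single $\ell$-weight.

Second, $N^+$ is a subquotient of three tensor products, one for each
$q_s$. Their $\ell$-weights are labeled by the partitions lying in the three
coordinate planes of $\Z^3$. These planes share only one box, so $N^+$ has at
most two $\ell$-weights.

Third, the transfer matrix of $\cM(1,c)$ depends on $c$ only through a factor
$Q(cu;p)$, while the formulas for the action show that it has degree at most
$k$ in $c$. So $Q(u;p)$ is a polynomial.

We quote only facts which precede \cite{FJMM2} and are also used there: the
structure of $\E$ and of its universal $R$ matrix, and the existence of
Macmahon modules. Several ideas are borrowed. The duality argument in
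Proposition \ref{simple} and the recursion in Lemma \ref{poles} come from
\cite[Propositions 4.10, 5.1, 5.2]{FJMM2}; we prove both in full. The
specialization $c=0$ follows \cite{HJ}, \cite{FJMM2}. The use of the parameter
of an asymptotic module as the argument of $Q$, which underlies the third
observation, is taken from Felder and Zhang \cite{FZ}, \cite{Z1}. The link
between $q$-characters and the $R$ matrix is due to \cite{FR}, the
substitution rule goes back to \cite{FH1}, and bounding a $q$-character by
tensor products is a familiar device, see e.g.\ \cite{FH2}.

Section \ref{sec:alg} lists what we need about $\E$. Section \ref{sec:mod}
deals with Macmahon modules, tensor products and duals. In Section
\ref{sec:fin} we compute the $q$-characters of $M^+(1)$ and $N^+$. Section
\ref{sec:Bethe} treats the transfer matrices and ends with the main result,
Theorem \ref{main}.

\section{Quantum toroidal $\gl_1$}\label{sec:alg}

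The facts in this section are from \cite{M}, \cite{BS}, \cite{S}; see
\cite{Ng1} for a survey. Our conventions are those of \cite{FJMM2} with
$C=1$. We write $\B$, $\Delta$ for what is denoted there by $\B^\perp$,
$\Delta^\perp$.

\subsection{Algebra $\E$}
We assume that $q_1^lq_2^mq_3^n=1$ only for $l=m=n$, and put
\[
\kappa_r=\prod_{s=1}^3(1-q_s^r)=\sum_{s=1}^3(q_s^{-r}-q_s^r).
\]
The algebra $\E$ has generators $e_n,f_n,h_r$ ($n,r\in\Z$, $r\neq0$) of
bidegrees $(\pdeg,\hdeg)=(1,n)$, $(-1,n)$, $(0,r)$, an invertible central
element $\Cp=q^{c^\perp}$, and an invertible element $\Dp=q^{d^\perp}$ with
$\Dp x=q^{\pdeg x}x\Dp$. The word `degree' for elements and vectors refers
to $\pdeg$. Set
\[
\psi^\pm(z)=\sum_{\pm n\ge0}\psi^\pm_nz^{-n}
=(\Cp)^{\mp1}\exp\Bigl(\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r}\Bigr).
\]
The only defining relations that we use directly are
\begin{gather*}
[h_r,h_{r'}]=0,\qquad [h_r,e_n]=-\tfrac1r e_{n+r},\qquad
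[h_r,f_n]=\tfrac1r f_{n+r},\\
\kappa_1[e_m,f_n]=\psi^+_{m+n}\qquad(m+n>0).
\end{gather*}
For $\Lambda^\pm(u)=\exp(\mp\sum_{r>0}h_{\pm r}u^r)$ they give
\begin{align}\label{conj}
\Lambda^+(u)f_n\Lambda^+(u)^{-1}=f_n-uf_{n+1},\qquad
\Lambda^-(u)^{-1}e_n\Lambda^-(u)=e_n-ue_{n-1}.
\end{align}
We denote by $s_u$ the automorphism $x\mapsto u^{\hdeg x}x$.

\subsection{Borel subalgebra}
The elliptic Hall presentation of $\E$ has a generator $\bp_\nu$ in each
bidegree $\nu=(\nu_1,\nu_2)\ne(0,0)$. It is a noncommutative polynomial in the
$e_n$ if $\nu_1>0$, a noncommutative polynomial in the $f_n$ if $\nu_1<0$, and
a multiple of $h_{\nu_2}$ if $\nu_1=0$. The Borel subalgebra has the triangular
decomposition $\B\simeq\B_-\otimes\B_0\otimes\B_+$, where
\begin{gather*}
\B_+=\br{\bp_\nu\mid\nu_1>0,\ \nu_2>0},\qquad
\B_-=\br{\bp_\nu\mid\nu_1<0,\ \nu_2\ge0},\\
\B_0=\br{h_r\ (r>0),\ (\Cp)^{\pm1},\ (\Dp)^{\pm1}}.
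\end{gather*}
In particular $e_{n+1},f_n\in\B$ for $n\ge0$.

Each defining relation between the generators $\bp_\nu$ of $\B$ equates a
commutator $[\bp_\nu,\bp_{\nu'}]$ to $(\psi_0^+)^m$ times a polynomial of
bidegree $\nu+\nu'$ in the generators on one ray. Here
$m=\min(|\nu_1|,|\nu_1'|)$ if $\nu_1\nu_1'<0$, and $m=0$ otherwise. These
relations are homogeneous if $\psi_0^+$ has weight $1$ and $\bp_\nu$ has weight
$\max(0,-\nu_1)$. Hence for $\gamma\in\C^\times$ there is an automorphism
$\tau_\gamma$ of $\B$ which fixes $\B_+$ and $\Dp$, and satisfies
\[
\tau_\gamma\bigl(\psi^+(z)\bigr)=\gamma\psi^+(z),\qquad
\tau_\gamma(y)=\gamma^{-\pdeg y}y\quad(y\in\B_-).
\]

\subsection{Hopf algebra structure}
Miki's automorphism provides elements $\ep_n$, $\hp_r$ of bidegrees $(-n,1)$,
$(-r,0)$, with
\begin{align}\label{Heis}
[\hp_r,\hp_{r'}]=\delta_{r+r',0}\,\frac{(\Cp)^r-(\Cp)^{-r}}{r\kappa_r}.
\end{align}
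The algebra $\B$ is generated by $\ep_n$ ($n\in\Z$), $\hp_r$ ($r>0$),
$(\Cp)^{\pm1}$ and $(\Dp)^{\pm1}$. There is a bigraded topological Hopf algebra
structure $(\Delta,\varepsilon,S)$ on $\E$, with invertible antipode, for which
$\B$ is a Hopf subalgebra. The elements $\Cp,\Dp$ are group-like, and
\begin{align}\label{copro}
\begin{split}
\Delta\hp_r&=\hp_r\otimes1+(\Cp)^{-r}\otimes\hp_r\qquad(r>0),\\
\Delta\ep_n&=1\otimes\ep_n+\sum_{j\ge0}\ep_{n-j}\otimes\psi^\perp_j(\Cp)^n,
\end{split}
\end{align}
where $\sum_{j\ge0}\psi_j^\perp z^{-j}=\exp(\sum_{r>0}\kappa_r\hp_rz^{-r})$.
For any $x\in\E$, the degree of the first component in the infinite sum
$\Delta x$ tends to $+\infty$. So a tensor product $V\otimes V'$ of graded
modules is defined if the degrees in $V$ are bounded above or those in $V'$ are
bounded below.

\subsection{Universal $R$ matrix}
The universal $R$ matrix satisfies
\begin{align}\label{Rprop}
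\cR\,\Delta^{\mathrm{op}}(x)=\Delta(x)\,\cR,\qquad
(\Delta\otimes\id)\cR=\cR_{23}\cR_{13},\qquad
(\id\otimes\Delta)\cR=\cR_{12}\cR_{13}.
\end{align}
It is an ordered product over the rays of a half plane. Grouping the rays by
the sign of $\nu_1$ gives
\begin{align}\label{Rfact}
\cR=q^{c^\perp\otimes d^\perp+d^\perp\otimes c^\perp}\,\cR_+\cR_0\cR_-,\qquad
\cR_0=\exp\Bigl(-\sum_{r>0}r\kappa_r\,h_r\otimes h_{-r}\Bigr).
\end{align}
Here $\cR_\pm-1$ is a sum of terms $x\otimes y$, finitely many in each
bidegree. In each term $x$ lies in $\B_\pm$ up to a power of $\Cp$,
$\pm\pdeg x>0$, and $y\in\E$ has the opposite bidegree. We put
$\cR(u)=(s_u\otimes\id)\cR$, a power series in $u$.

Note the order of the factors. If the second component of $\cR(u)$ acts on a
module with degrees bounded above, then only finitely many terms contribute to
a given matrix coefficient and a given power of $u$. The same holds for the
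first component of $\cR(u)^{-1}$.

\section{Modules}\label{sec:mod}

\subsection{Category $\cO$ and $q$-characters}\label{cat}
We consider $\B$ modules $V=\oplus_{n\in\Z}V_n$ such that $\Dp=q^n$ on $V_n$,
$\dim V_n<\infty$, and $\Cp$ is diagonalizable with finitely many eigenvalues.
Those with degrees bounded above form the category $\cO$, and those with
degrees bounded below form $\cO^\vee$. We write $V\{j\}$ for $V$ with all
degrees raised by $j$.

The eigenvalues of $\psi^+(z)$ on $V_n$ are called $\ell$-weights. They are
rational functions. Indeed, the operators $e_m$ ($m>0$) are linearly dependent
on $V_n\oplus V_{n-1}$. Commuting a dependence repeatedly with $h_1$, and then
with $f_0$, gives a linear recurrence for the $\psi_m^+$ on $V_n$.

To $\Psi(z)=\gamma\prod_i(1-b_i/z)/\prod_j(1-c_j/z)$ we attach the monomial
$\mb(\Psi)=x_\gamma\prod_iX_{b_i}/\prod_jX_{c_j}$. Here the $X_b$
($b\in\C^\times$) are indeterminates, $x_\gamma x_{\gamma'}=x_{\gamma\gamma'}$
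and $x_1=1$. The $q$-character is
\[
\chi_q(V)=\sum_{\Psi,n}\dim V_{(\Psi,n)}\ \mb(\Psi)\,t^n,
\]
where $V_{(\Psi,n)}\subset V_n$ is the generalized eigenspace. Inequalities
between such series are understood coefficientwise.

By the triangular decomposition, each simple object of $\cO$ is a shift of a
module $L(\Psi)$ whose top component is a line in degree $0$ of $\ell$-weight
$\Psi$, and $L(\Psi)$ is determined by $\Psi$. The modules $L^\vee(\Psi)$ play
the same role in $\cO^\vee$. Simple subquotients are called \emph{factors}. For
every $m$, a module $V\in\cO$ has a finite filtration in which each quotient is
either simple or concentrated in degrees $\le-m$; this follows by induction on
$\sum_{n>-m}\dim V_n$.

If the top component of $V$ is a line in degree $0$, we write $\br{h_r}_V$ for
the eigenvalue of $h_r$ on it, and $\bar h_r=h_r-\br{h_r}_V$. If $\Psi$ is the
$\ell$-weight of this line, then $L(\Psi)$ is a factor of $V$.

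\subsection{Macmahon and Fock modules}
A box is a point $\square=(i_1,i_2,i_3)\in\Z_{\ge0}^3$, and
$q^\square=q_1^{i_1}q_2^{i_2}q_3^{i_3}$. A plane partition $\pi$ is a finite set
of boxes closed under decreasing coordinates. Put
\[
\chi_0=\sum_\pi t^{-|\pi|},\qquad
\af(y)=\prod_{s=1}^3\frac{1-q_s^{-1}y}{1-q_sy}
=\exp\Bigl(-\sum_{r>0}\frac{\kappa_r}{r}y^r\Bigr),\qquad
A_b=\prod_{s=1}^3\frac{X_{q_s^{-1}b}}{X_{q_sb}}.
\]
A product $\prod_i\af(z_i/z)$ with $z_i\in\C^\times$ determines all power sums
of the $z_i$, hence the multiset $\{z_i\}$. Also, the multiset
$\{q^\square\}_{\square\in\pi}$ determines $\pi$, because it records the number
of boxes of $\pi$ on each line parallel to $(1,1,1)$.

\begin{thm}[{\cite[Section 3]{FJMM1}}]\label{Mac}
There are non-zero constants $\alpha_{\pi,\square}$, $\beta_{\pi,\square}$,
depending only on $q_1,q_2,q_3$, with the following property. For
$b,c\in\C^\times$ put $z_\square=bq^{-\square}$, $\pdeg\ket\pi=-|\pi|$ and
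\begin{align}\label{act}
\begin{split}
f_n\ket\pi&=\sum_{\square\ \mathrm{addable}}
\alpha_{\pi,\square}\,z_\square^n\,\ket{\pi+\square},\\
e_n\ket\pi&=\sum_{\square\ \mathrm{removable}}
\beta_{\pi,\square}\,z_\square^n\,(1-c/z_\square)\,\ket{\pi-\square},\\
\psi^\pm(z)\ket\pi&=\frac{1-c/z}{1-b/z}
\prod_{\square\in\pi}\af(z_\square/z)^{-1}\,\ket\pi.
\end{split}
\end{align}
After multiplication of $f_n$ and $\psi^\pm(z)$ by $(b/c)^{1/2}$, these
operators define an $\E$ module. The same holds, with other constants, if in
\eqref{act} we exchange $e_n$ and $f_n$, replace $\af^{-1}$ by $\af$, and take
$z_\square=bq^{\square}$, $\pdeg\ket\pi=|\pi|$.
\end{thm}

The second version is the one written in \cite{FJMM1}. The first follows from
it by the involution $e_n\leftrightarrow f_{-n}$, $h_r\leftrightarrow h_{-r}$
and a rescaling of the basis.

Restrict these modules to $\B$ and remove the factor $(b/c)^{1/2}$ by an
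automorphism $\tau_\gamma$. We get $\B$ modules $\cM(b,c)\in\cO$ and
$\cM^\vee(b,c)\in\cO^\vee$ with $\Cp=1$. Elements of $\B_+$ and $\B_-$ act on
them as polynomials in the unscaled operators $e_n$ and $f_n$. All matrix
coefficients are polynomials in $c$, so both modules are defined for $c=0$ too.

Distinct plane partitions have distinct $\ell$-weights, so every submodule is
spanned by basis vectors. For $c=0$ the operators $e_1,f_0$ connect all
neighboring plane partitions in both directions. Hence
\begin{align}\label{neg}
\cM(b,0)=L\bigl((1-b/z)^{-1}\bigr),\qquad
\cM^\vee(b,0)=L^\vee\bigl((1-b/z)^{-1}\bigr).
\end{align}
For $c=q_s^{-1}b$, the box given by the $s$-th unit vector cannot be removed.
So $\cM(b,q_s^{-1}b)$ has a quotient $\F_s(b)$ spanned by the $\pi$ contained
in the plane $i_s=0$. It is simple for the same reason as before, and
\begin{align}\label{Fchar}
\chi_q\bigl(\F_s(b)\bigr)=\frac{X_{q_s^{-1}b}}{X_b}
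\sum_{\pi\subset\{i_s=0\}}t^{-|\pi|}\prod_{\square\in\pi}A^{-1}_{bq^{-\square}}.
\end{align}

The Fock module $\F(v)$ is the corresponding quotient of the $\E$ module for
$s=2$, $b=v$, $(b/c)^{1/2}=q$. Over $\B$ it is the twist of $\F_2(v)$ by
$\tau_q$, hence simple. On $\F(v)$ we have $\Cp=q^{-1}$ and
\begin{align}\label{Fh}
r\kappa_r\br{h_{-r}}_{\F(v)}=(1-q_2^r)v^{-r},\qquad
\bar h_{-r}\ket\pi=-\frac1r\sum_{\square\in\pi}z_\square^{-r}\,\ket\pi
\qquad(r>0).
\end{align}
By \eqref{Heis}, the monomials in $\hp_r$ ($r>0$) applied to $\ket\emptyset$
are linearly independent. Counting dimensions, they form a basis of $\F(v)$.

\subsection{Tensor products and dual modules}
For $w\in\F(v)$ and a covector $\xi$ in the graded dual space, let
$L_{\xi,w}\in\B[[u]]$ be the matrix coefficient of $\cR(u)$ in the second
component. From \eqref{Rfact} and \eqref{Fh},
\begin{align}\label{L00}
L_{\bra\emptyset,\ket\emptyset}
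=(\Dp)^{-1}\exp\Bigl(-\sum_{r>0}(1-q_2^r)\,h_r\,(u/v)^r\Bigr).
\end{align}

\begin{lem}\label{tri}
For $r>0$, the difference $\Delta h_r-h_r\otimes1-1\otimes h_r$ is a sum of
terms $x\otimes y$ with $\pdeg x=-\pdeg y>0$. In particular, $\chi_q$ is
multiplicative on $\cO$ and on $\cO^\vee$.
\end{lem}
\begin{proof}
By \eqref{Rprop},
$\Delta L_{\bra\emptyset,\ket\emptyset}
=\sum_\pi L_{\bra\pi,\ket\emptyset}\otimes L_{\bra\emptyset,\ket\pi}$,
and $\pdeg L_{\bra\pi,\ket\emptyset}=|\pi|$. Multiply by $\Dp\otimes\Dp$ and
take the logarithm.
\end{proof}

For $U\in\cO^\vee$, the antipode makes the graded dual $U^*$ an object of
$\cO$, and the pairing $U^*\otimes U\to\C$ is a module map. As for any Hopf
algebra, $(U\otimes U')^*=U'^*\otimes U^*$, and $U\mapsto U^*$ is an exact
anti-equivalence whose inverse is given by $S^{-1}$. The same applies to $\E$
modules.

By Lemma \ref{tri}, the tensor product of a top vector of $L(\Phi)$ and a bottom
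vector of $L^\vee(\Psi)$ is an eigenvector of $\psi^+(z)$ with eigenvalue
$\Phi\Psi$. Applying the pairing we find
\begin{align}\label{dual}
\bigl(L^\vee(\Psi)\{j\}\bigr)^*=L(\Psi^{-1})\{-j\}.
\end{align}
Thus the positive fundamental module
\[
M^+(b)=L(1-b/z)=\cM^\vee(b,0)^*
\]
belongs to $\cO$, and $\sum_n\dim M^+(b)_n\,t^n=\chi_0$. It is the twist of
$M^+(1)$ by $s_b$. The one-dimensional module $L(\gamma)$ is the twist of the
trivial module by $\tau_\gamma$. Taking factors of tensor products of these
modules and of $\cM(b,0)$, we get $L(\Psi)\in\cO$ for every rational $\Psi$
which is regular and non-zero at $\infty$.

\section{Finite type modules}\label{sec:fin}

Following \cite{FJMM2}, we call a module $m$-finite if it has exactly $m$
distinct $\ell$-weights.

\subsection{$1$-finite modules}

\begin{prop}\label{one}
We have $\chi_q(M^+(b))=X_b\,\chi_0$.
\end{prop}
\begin{proof}
It suffices to show that each eigenvalue $\mu$ of $\bar h_r$ on $M^+(1)_{-n}$ is
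zero. For every $b\in\C^\times$, $M^+(1)$ is the factor of
$\cM(b,1)\otimes M^+(b)$ containing the top component. On both tensor
factors, the eigenvalues of $\bar h_r$ in a given degree are $b^r$ times
numbers independent of $b$. By Lemma \ref{tri}, $\mu b^{-r}$ therefore lies in a
finite set independent of $b$. Hence $\mu=0$.
\end{proof}

\begin{prop}\label{simple}
Let $P=\prod_{i=1}^l(1-b_i/z)$, $b_i\in\C^\times$. Then
$M^+(b_1)\otimes\cdots\otimes M^+(b_l)\simeq L(P)$. In particular
$\chi_q(L(P))=\mb(P)\,\chi_0^l$.
\end{prop}
\begin{proof}
The only $\ell$-weight of the product is $P$, so each of its factors is of the
form $L(P)\{-j\}$. The product is dual to
$U=\cM^\vee(b_l,0)\otimes\cdots\otimes\cM^\vee(b_1,0)$. By \eqref{dual}, such a
factor makes $P^{-1}$ an $\ell$-weight of $U_j$. But the $\ell$-weights of $U_j$
have the form $P^{-1}\prod_{i=1}^j\af(z_i/z)$ with $z_i\ne0$. So $j=0$. Since
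the component of degree $0$ is a line, there is only one factor.
\end{proof}

\begin{lem}\label{large}
For $P$ as above and fixed $n$, we have $\bar h_r=0$ on $L(P)_{-n}$ for all
large $r$.
\end{lem}
\begin{proof}
This space is spanned by the vectors $yv_0$, where $v_0$ is the top vector and
$y\in\B_-$ has degree $-n$. The operator $E(u)=\exp(-\sum_{r>0}\bar h_ru^r)$
sends $yv_0$ to $\Lambda^+(u)y\Lambda^+(u)^{-1}v_0$. By \eqref{conj} it is
therefore a polynomial in $u$. The coefficients of $E(u)-1$ commute, and they
are nilpotent because $L(P)$ is $1$-finite. Hence $\log E(u)$ is also a
polynomial.
\end{proof}

\subsection{The $2$-finite module}
Let $N^+=L(\Psi_0)$, where
\[
P_0=\prod_{s=1}^3(1-q_s^{-1}/z),\qquad P_1=\prod_{s=1}^3(1-q_s/z),\qquad
\Psi_i=\frac{P_i}{1-1/z}\quad(i=0,1).
\]
Note that $\Psi_1=\Psi_0\,\af(1/z)^{-1}$.

\begin{thm}\label{two}
We have
\begin{align}\label{Nchar}
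\chi_q(N^+)=\chi_0^2\,\bigl(\mb(\Psi_0)+t^{-1}\mb(\Psi_1)\bigr).
\end{align}
On each space $N^+_{(\Psi_i,n)}$ the operators $\bar h_r-i/r$ are nilpotent, and
they vanish for large $r$.
\end{thm}
\begin{proof}
For each $s=1,2,3$, $N^+$ is a factor of
\[
V^{(s)}=\F_s(1)\otimes L\Bigl(\prod_{s'\ne s}(1-q_{s'}^{-1}/z)\Bigr).
\]
By \eqref{Fchar} and Proposition \ref{simple},
\[
\chi_q(N^+)\le\chi_0^2\,\mb(\Psi_0)\sum_{\pi\subset\{i_s=0\}}t^{-|\pi|}
\prod_{\square\in\pi}A^{-1}_{q^{-\square}}.
\]
Distinct plane partitions give distinct monomials in the $X_b$. Only
$\emptyset$ and $\{(0,0,0)\}$ lie in all three planes. This proves the
inequality $\le$ in \eqref{Nchar}.

The function $\Psi_0$ has a pole at $z=1$. So on the top vector $v_0$ we have
$\kappa_1e_1\bar h_1^{\,m}f_0v_0=\kappa_1e_1f_mv_0=\psi^+_{m+1}v_0\ne0$ for
large $m$. Thus $\bar h_1$ is not nilpotent on $N^+_{-1}$, and $\Psi_1$ does
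occur in degree $-1$.

Now consider $N^+\otimes M^+(1)$. Its $\ell$-weights are $P_0$ and $P_1$, so all
its factors are shifts of the $1$-finite modules $L(P_0)$, $L(P_1)$. The highest
degree in which $P_i$ occurs is $-i$. Hence $L(P_0)$ and $L(P_1)\{-1\}$ are both
factors, and
\[
\chi_q(N^+)\,X_1\chi_0\ \ge\ \chi_0^3\bigl(\mb(P_0)+t^{-1}\mb(P_1)\bigr).
\]
The right hand side is $X_1\chi_0$ times our upper bound. So the bound is
attained, which proves \eqref{Nchar}.

By Lemma \ref{tri}, each graded component of $V^{(2)}=\F_2(1)\otimes L(P)$ has
a $\B_0$ stable filtration with quotients $\ket\pi\otimes L(P)_{m}$, on which
$h_r$ acts as $h_r\otimes1+1\otimes h_r$. These quotients have distinct
$\ell$-weights. So each generalized eigenspace is isomorphic to one of them as
a $\B_0$ module. For the eigenvalue $\Psi_i$, the operator $\bar h_r-i/r$
becomes $1\otimes\bar h_r$. The last assertion now follows from Proposition
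\ref{simple} and Lemma \ref{large} by passing to the subquotient $N^+$.
\end{proof}

\section{Bethe ansatz}\label{sec:Bethe}

\subsection{Transfer matrices}
Fix $W=\F(v_1)\otimes\cdots\otimes\F(v_N)$, with arbitrary $v_i\in\C^\times$,
and fix $k\ge0$. For $V\in\cO$ define
\[
\Tb_V=\Tr_V\bigl((p^{-d^\perp}\otimes1)\,\cR(u)\bigr)
\ \in\ \End(W_{-k})[[u]]((p)).
\]
This is additive on short exact sequences, and
$\Tb_{V\otimes V'}=\Tb_{V'}\Tb_V$ by \eqref{Rprop}.

If the top component of $V$ is a line in degree $0$, then $\cR(u)$ acts on
$V_0\otimes W_0$ by the scalar
\[
f_{V,W}(u)=\prod_{i=1}^N\exp\Bigl(-\sum_{r>0}(1-q_2^r)\br{h_r}_V(u/v_i)^r\Bigr).
\]
In this case we put $\Rb_{V,W}=f_{V,W}(u)^{-1}\cR(u)$ and
$T_{V,W}(u;p)=f_{V,W}(u)^{-1}\Tb_V$. By \eqref{Rprop},
\begin{align}\label{prod}
\Rb_{V,W}=\Rb_{V,\F(v_1)}\cdots\Rb_{V,\F(v_N)}.
\end{align}
The operators $Q(u;p)$ and $\cT(u;p)$ are defined by \eqref{QT}.

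Write $\varphi(u)=f_{M^+(1),W}(u)$. From $r\kappa_r\br{h_r}_{M^+(1)}=-1$ we get
\begin{align}\label{phi}
q^N\prod_{s=1}^3\frac{\varphi(q_su)}{\varphi(q_s^{-1}u)}=\frac{d(u)}{a(u)}.
\end{align}
We have $\Tb_{M^+(b)}=\varphi(bu)Q(bu;p)$. Since
$M^+(b)\otimes M^+(c)\simeq M^+(c)\otimes M^+(b)$ for all $b,c$, the
coefficients of $Q(u;p)$ in $u$ commute. At $u=0$ we have $\cR_+=\cR_0=1$, while
$\cR_--1$ lowers the degree in $V$ and does not contribute to the trace. So
$Q(0;p)$ is the scalar $\chi_0|_{t^{-1}=pq^N}$, and $Q(u;p)$ is invertible in
$\End(W_{-k})[[u,p]]$. We may therefore define a ring homomorphism $\sigma$ on
$q$-characters by
\begin{align}\label{sigma}
\sigma:\quad X_b\mapsto\varphi(bu)\,\frac{Q(bu;p)}{Q(0;p)},\qquad
x_\gamma\mapsto\gamma^k,\qquad t^{-1}\mapsto pq^N.
\end{align}

\begin{prop}\label{subst}
For every $V\in\cO$ we have $\Tb_V=\sigma(\chi_q(V))$.
\end{prop}
\begin{proof}
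This holds for the one-dimensional modules $L(\gamma)\{j\}$ by \eqref{Rfact},
and for $M^+(b)$ by Proposition \ref{one}. By Proposition \ref{simple} it holds
for all $L(P)\{j\}$ with $P$ a polynomial in $z^{-1}$.

Given $V$ and $m$, let $P=\prod_i(1-b_i/z)$ be a common denominator of the
$\ell$-weights of $V$ in degrees $>-m$. All $\ell$-weights of $V\otimes L(P)$ in
these degrees are polynomials. The filtration of Section \ref{cat} then shows
that the formula holds for $V\otimes L(P)$ modulo $p^m$. Divide by the
invertible power series $\Tb_{L(P)}=\sigma(\chi_q(L(P)))$ and let $m\to\infty$.
\end{proof}

By \eqref{phi}, $\sigma(t^{-1}A_b^{-1})=\mathfrak a(bu;p)$. The factors
$\varphi$ coming from the top monomial of $\chi_q(V)$ multiply to $f_{V,W}(u)$.
Hence Proposition \ref{subst} turns \eqref{Nchar} into \eqref{TQ}, and
$\chi_q(\F(1))=x_q\,\chi_q(\F_2(1))$ into \eqref{TF}. So far both are identities
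of formal series.

\medskip
\noindent{\it Remark.}\quad
If $\Psi$ has $l$ more zeroes than poles in $\C^\times$, the denominators
$Q(0;p)$ in \eqref{sigma} amount to dividing $\chi_q(L(\Psi))$ by $\chi_0^l$.
For $l\ge0$ this is the rule of \cite[Proposition 5.5]{FJMM2}. Setting $u=0$
shows that the division is needed for $l<0$ as well. The constant $q^k$ in
\eqref{TF} is prescribed by that rule, although it is not displayed in
\cite[(1.2)]{FJMM2}.

\subsection{Polynomiality}

\begin{prop}\label{Qpol}
On $W_{-k}$, the series $Q(u;p)$ is a polynomial in $u$ of degree at most $k$.
\end{prop}
\begin{proof}
We have $\chi_q(\cM(1,c))=X_c\,\chi_q(\cM(1,0))$ for $c\ne0$. Hence
\begin{align}\label{sep}
T_{\cM(1,c),W}(u;p)=\frac{Q(cu;p)}{Q(0;p)}\,T_{\cM(1,0),W}(u;p).
\end{align}
The last factor is a power series with constant term $1$. So it suffices to
show that every coefficient of the left hand side is a polynomial in $c$ of
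degree at most $k$. By \eqref{prod}, this follows from the claim that the matrix
coefficients of $\Rb_{\cM(1,c),\F(v)}$ with outgoing Fock vector of degree $-m$
have degree at most $m$ in $c$.

In \eqref{Rfact} only $\cR_0$ and $\cR_+$ depend on $c$. On $\cM(1,c)$ we have
$h_r=h_r|_{c=0}-c^r/(r\kappa_r)$. So $c$ enters $\cR_0$ through the factor
$1\otimes\Lambda^-(cu)$. After normalization this factor acts on
$\ket\pi\in\F(v)$ by $\prod_{\square\in\pi}(1-cu/z_\square)$, see \eqref{Fh},
which has degree $|\pi|$ in $c$. If a term $x\otimes y$ of $\cR_+$ takes
$\ket\pi$ to degree $-m$, then $x$ acts as a sum of products of $m-|\pi|$
operators $e_n$. Each of them has degree one in $c$ by \eqref{act}. The claim
follows.
\end{proof}

\begin{lem}\label{lead}
On $W_{-k}$, the coefficient of $u^k$ in $Q(u;0)$ is invertible.
\end{lem}
\begin{proof}
The operator $Q(u;0)$ is the diagonal entry of $\Rb_{M^+(1),W}$ at the top
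vector of $M^+(1)$. In \eqref{prod} the total degree is conserved, and all
intermediate vectors of $M^+(1)$ have degree $\le0$. So $Q(u;0)$ is block
triangular with respect to the subspaces
$\F(v_1)_{-k_1}\otimes\cdots\otimes\F(v_N)_{-k_N}$, and its diagonal blocks are
tensor products of the operators for $N=1$. We may thus assume $W=\F(v)$.

Choose a homogeneous basis of $M^+(1)$, with the top vector labeled by $0$. Let
$K_{ij}\in\E[[u]]$ be the matrix coefficients of $\cR(u)^{-1}$ in the first
component. By \eqref{Rprop} and \eqref{Rfact},
\[
\Delta K_{ij}=\sum_mK_{mj}\otimes K_{im},\qquad
\varepsilon(K_{ij})=\delta_{ij},\qquad K_{00}=\Lambda^-(u)^{-1}.
\]
Write $\F(v)=U^*$, where $U$ is a simple $\E$ module with bottom vector $\eta$.
Let $K^t_{im}$ be the operator on $\F(v)$ transposed to $K_{im}|_U$. Invariance
of the pairing gives $\sum_mK^t_{im}K_{mj}=\delta_{ij}$ on $\F(v)$, the sum
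being finite on each vector. Therefore the matrix $(K^t_{im})$ is $\cR(u)$. In
particular, $\varphi(u)Q(u;0)$ is the transpose of $\Lambda^-(u)^{-1}|_U$.

The case $k=0$ gives $\Lambda^-(u)^{-1}\eta=\varphi(u)\eta$. So by
\eqref{conj} the transpose of $Q(u;0)$ acts on $U_k$ by
\[
e_{n_1}\cdots e_{n_k}\eta\ \longmapsto\
(e_{n_1}-ue_{n_1-1})\cdots(e_{n_k}-ue_{n_k-1})\,\eta\qquad(n_i\in\Z).
\]
The vectors on the left span $U_k$. Hence the coefficient of $u^k$ is
surjective on this finite-dimensional space.
\end{proof}

\begin{lem}\label{poles}
All matrix coefficients of $a(u)\Rb_{N^+,W}$ are polynomials in $u$.
\end{lem}
\begin{proof}
By \eqref{prod} we may assume $W=\F(v)$. Let $\tilde L_{\xi,w}$ be the operator
$(1-q_2u/v)f_{N^+,W}(u)^{-1}L_{\xi,w}$ on $N^+$. We call it polynomial if it is
so on each graded component. By \eqref{L00}, on $N^+_{(\Psi_i,n)}$ we have
\[
\tilde L_{\bra\emptyset,\ket\emptyset}
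=q^{-n}(1-q_2u/v)^{1-i}(1-u/v)^{i}
\exp\Bigl(-\sum_{r>0}(1-q_2^r)(\bar h_r-i/r)(u/v)^r\Bigr).
\]
This is polynomial by Theorem \ref{two}. The intertwining property in
\eqref{Rprop}, applied to \eqref{copro}, reads
\begin{align}
\tilde L_{\xi\hp_r,w}&=\tilde L_{\xi,\hp_rw}
+q^r\tilde L_{\xi,w}\,\hp_r-\hp_r\,\tilde L_{\xi,w}\qquad(r>0),
\label{rec1}\\
\tilde L_{\xi\ep_n,w}&=u\,\tilde L_{\xi,w}\,\ep_n
+\sum_{j\ge0}\tilde L_{\xi,\ep_{n-j}w}\,\psi^\perp_j
-uq^{-n}\sum_{j\ge0}\ep_{n-j}\,\tilde L_{\xi\psi_j^\perp,w}.
\label{rec2}
\end{align}
Both sums are finite for degree reasons.

Call $\xi$ good if $\tilde L_{\xi,w}$ is polynomial for all $w$. The $\hp_r$
($r>0$) annihilate $\bra\emptyset$ and generate $\F(v)$ from $\ket\emptyset$, so
\eqref{rec1} shows that $\bra\emptyset$ is good. By \eqref{rec1} again, good
covectors are stable under the $\hp_r$, hence under the $\psi_j^\perp$. By
\eqref{rec2} they are then stable under the $\ep_n$. So every covector in
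$\bra\emptyset\B$ is good. This is the whole graded dual, because $\F(v)$ is
simple over $\B$.
\end{proof}

\begin{prop}\label{Tpol}
On $W_{-k}$, the series $\cT(u;p)$ is a polynomial in $u$ of degree at most
$N+2k$.
\end{prop}
\begin{proof}
Write $\cT=\sum_np^n\cT_n(u)$ and $Q=\sum_np^nQ_n(u)$. Each $\cT_n$ is a
polynomial by Lemma \ref{poles}. Suppose that $\deg\cT_m\le N+2k$ for $m<n$. The
coefficient of $p^n$ in \eqref{TQ}, together with Proposition \ref{Qpol}, gives
$\deg(\cT_nQ_0)\le N+3k$. By Lemma \ref{lead}, $\deg\cT_n\le N+2k$.
\end{proof}

\subsection{Bethe equations}
Since $p$ is a formal variable, eigenvectors and roots are taken over an
algebraic closure of $\C((p))$.

\begin{thm}\label{main}
On $W_{-k}$, the operators $Q(u;p)$ and $\cT(u;p)$ are polynomials in $u$ and
satisfy \eqref{TQ}. Let $w$ be an eigenvector of $Q(u;p)$ of degree $-k$, with
eigenvalue $Q_w(u;p)$. Then
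\[
Q_w(u;p)=Q(0;p)\prod_{i=1}^k(1-u/\zeta_i),
\]
where all $\zeta_i$ are finite and non-zero, and
\begin{align}\label{BAE}
a(\zeta_i)\prod_{s=1}^3Q_w(q_s^{-1}\zeta_i;p)
+p\,d(\zeta_i)\prod_{s=1}^3Q_w(q_s\zeta_i;p)=0\qquad(i=1,\dots,k).
\end{align}
For every $V\in\cO$, $w$ is an eigenvector of $\Tb_V$. The eigenvalue is
obtained from $\chi_q(V)$ by the substitution \eqref{sigma} with $Q_w$ in place
of $Q$. In particular, the eigenvalue of $T_{\F(1),W}(u;p)$ is given by
\eqref{TF} with $Q_w$ in place of $Q$.
\end{thm}
\begin{proof}
Relation \eqref{TQ} and the statements about $\Tb_V$ follow from Proposition
\ref{subst}. Polynomiality is proved in Propositions \ref{Qpol} and \ref{Tpol}.
The coefficient of $u^k$ in $Q(u;p)$ is invertible modulo $p$ by Lemma
\ref{lead}, hence invertible. So $Q_w$ has degree exactly $k$, and its constant
term is the non-zero scalar $Q(0;p)$. Applied to $w$, the left hand side of
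\eqref{TQ} becomes the polynomial $Q_w(u;p)\,\cT(u;p)w$, which vanishes at
$u=\zeta_i$. This gives \eqref{BAE}.
\end{proof}

\noindent{\it Remark.}\quad
In \cite[Theorem 5.8]{FJMM2} some roots are allowed to be infinite, and their
finiteness is stated there as a conjecture. Lemma \ref{lead} confirms it for
formal $p$.

\end{document}
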